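# POWER-LAW AND LOGNORMAL TAILS IN FIFO NETWORKS FED BY HEAVY-TAILED ON–OFF FLOWS

Claude

*Autonomous unpublished manuscript*

We study a network of FIFO fluid queues with arbitrary topology, fed by independent On–Off flows, some of which have regularly varying On periods. A single queue obeys a dichotomy: its workload has a power tail if the heavy-tailed flows can overload it, and an exponentially bounded tail if it has capacity to spare at their peak rates.

We prove that networks have a third regime. If every link has capacity to spare, then the total workload exceeds $x$ with probability at most $\exp(-c\log^2x)$. This lognormal order is attained, even when the peak rates of the heavy-tailed flows add up to an arbitrarily small fraction of each link's capacity. Overflow then requires at least a constant times $\log x$ long On periods, rather than a fixed number.

If some link can be overloaded, then the tail has the order predicted by the knapsack problems of the links in isolation, whatever the topology. For feedforward networks we obtain the exact asymptotics.

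**1. Introduction.** A fluid queue fed by On–Off flows is the standard model of a link that multiplexes bursty traffic. With exponential On periods the workload has an exponential tail [3], while with regularly varying On periods it may have a power tail [13]. Dumas and Simonian [11] found the condition that separates these cases. Add the peak rates of the heavy-tailed flows to the mean rates of the light-tailed flows. If the sum is below the capacity, then the tail is exponentially bounded; see also [7]. If it is above, then the tail follows a power law. Zwart, Borst and Mandjes [18] obtained the exact asymptotics in the second case. They showed that overflow is caused by one long On period from each flow in a set that solves a knapsack problem.

These results suggest two general rules. The first is that heavy tails are harmless once capacity is provisioned for the peak rates. The second is that, when regularly varying input does cause a rare event, it does so through a fixed number of big jumps.

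The second rule has since grown into a general theory [16]. It underlies the network results for monotone-separable systems [4], single-class fluid networks [10, 12], rate-proportional sharing [15] and Max-Weight scheduling [17]. These results do not cover the basic model of a packet network, in which flows with different routes share FIFO links. Such a network is not monotone in its input, and its behavior is delicate when the routes form cycles. Bramson [8] proved that its fluid model drains under any constant subcritical input. Andrews [1, 2] proved that an adversary who varies the input rates can nevertheless make it unstable, even at arbitrarily low load; see also [6].

In this paper we show that both rules fail in FIFO networks, and we determine by how much. There are three results.

(i) If every link has spare capacity at the peak rates of the heavy-tailed flows, then the tail of the total workload is at most $\exp(-c\log^2x)$.

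(ii) At arbitrarily low peak load, there are networks in which the tail is at least $\exp(-C\log^2x)$. The workload is then heavy-tailed, although each link would have an exponentially bounded tail in isolation.

(iii) If some link can be overloaded, then the knapsack exponent of [18] remains correct for the whole network, with or without cycles. As in [18], we exclude a boundary case of zero drift.

The upper bounds rest on Bramson's theorem. Andrews' theorem is the reason to expect (ii), but does not imply it. An adversary may switch arbitrarily often and with perfect precision, and random flows may be exponentially unlikely, or unable, to imitate it. We need a schedule that doubles the workload with a single On period per flow and tolerates errors proportional to the workload. We give a self-contained construction of one. One of its ingredients, holding up a flow at successive links by well-timed bursts, goes back to [5]. A related effect is known for randomly switched differential equations, where a destabilizing switching rule can give a heavy-tailed invariant law [14].

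Section 2 defines the model and Section 3 states the results. Section 4 collects deterministic estimates. Results (i), (ii) and (iii) are proved in Sections 5, 6 and 7, respectively.

**2. Model description.** The network has a finite set $\mathcal E$ of links. Link $e$ has capacity $c_e>0$, propagation delay $\ell_e>0$ and an infinite buffer. Each flow in the finite set $\mathcal I$ has a route, which is a sequence of distinct links. Let $\mathcal I(e)$ be the set of flows that use link $e$. The network is *feedforward* if the links can be numbered so that every route is increasing.

The flows are independent stationary alternating renewal processes on $\mathbb R$. The On and Off periods of flow $i$ are positive, mutually independent, and distributed as $\mathbf A_i$ and $\mathbf U_i$. The flow sends at its peak rate $r_i>0$ while On. Put
$$p_i=\frac{\mathbb E\mathbf A_i}{\mathbb E\mathbf A_i+\mathbb E\mathbf U_i},\qquad \rho_i=p_ir_i,\qquad \mathbb P\{\mathbf A_i^r>x\}=\frac1{\mathbb E\mathbf A_i}\int_x^\infty\mathbb P\{\mathbf A_i>u\}\,du .$$
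The set $\mathcal I$ is divided into light-tailed flows $\mathcal I_1$ and heavy-tailed flows $\mathcal I_2$. A vector $\lambda\ge0$ of rates is *subcritical* if $\sum_{i\in\mathcal I(e)}\lambda_i<c_e$ for every $e$. The following is assumed throughout.

ASSUMPTION 2.1. For $i\in\mathcal I_1$, $\mathbf A_i$ has a finite exponential moment. For $i\in\mathcal I_2$, $\mathbb P\{\mathbf A_i>x\}$ is regularly varying of index $-\nu_i<-1$. Each $\mathbf U_i$ has a finite moment of some order greater than one. The vector $(\rho_i)$ is subcritical.

Fix $\eta\in(0,1]$ such that all periods have finite moments of order $1+\eta$.

Let $A_i(t)$ be the cumulative input of flow $i$, and put $A_i(s,t)=A_i(t)-A_i(s)$. Let the nondecreasing functions $A_{ie}$ and $D_{ie}$ be its cumulative arrivals and departures at link $e$, with sums $A_e$ and $D_e$ over $i\in\mathcal I(e)$. The workload of link $e$ is $V_e=A_e-D_e\ge0$, and the total workload is $V=\sum_eV_e$. With $\tau_e(t)=t+V_e(t)/c_e$, the dynamics are
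$$A_{ie}(t)=\begin{cases}A_i(t),&\text{if $e$ is the first link of route $i$},\\ D_{if}(t-\ell_f),&\text{if $e$ follows $f$ on route $i$},\end{cases}\tag{2.1}$$
$$D_e\text{ is $c_e$-Lipschitz, and }D_e'=c_e\text{ wherever }V_e>0,\tag{2.2}$$
$$D_{ie}(\tau_e(t))=A_{ie}(t).\tag{2.3}$$
Equation (2.3) is the FIFO rule. The network is empty up to time $0$ and admits the traffic generated from then on. As the delays are positive, (2.1)–(2.3) determine its evolution uniquely, step by step in time.

Our bounds will show that the laws of $V(t)$ are tight. We write $\mathbf V$ for any of their limit points in distribution as $t\to\infty$; uniqueness is not needed. Note that
$$\liminf_{t\to\infty}\mathbb P\{V(t)>x+1\}\le\mathbb P\{\mathbf V>x\}\le\limsup_{t\to\infty}\mathbb P\{V(t)>x\}.\tag{2.4}$$

A *trajectory* is any solution of (2.1)–(2.3) with delays $\ell_e\ge0$ and input rates in $[0,r_i]$. A *zero-delay solution* is a trajectory with all $\ell_e=0$. It need only be defined on a half-line $[s,\infty)$, it may have $V(s)>0$, and it is not assumed to be determined by its input.

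The letters $c$ and $C$ without subscripts denote positive constants that may change from line to line. We write $f\lesssim g$ if $\limsup_{x\to\infty}f(x)/g(x)\le1$.

**3. Overview of the results.**

3.1. *Intuitive arguments.* Following [18], call a set $S\subseteq\mathcal I_2$ *critical* if
$$\sum_{i\in\mathcal I(e)\cap S}r_i+\sum_{i\in\mathcal I(e)\setminus S}\rho_i\ge c_e$$
for some link $e$, and *strictly critical* if strict inequality holds for some link. The probability that all flows in $S$ stay On for a time of order $x$ is roughly $x^{-\mu_S}$, where $\mu_S=\sum_{i\in S}(\nu_i-1)$. If $S$ is strictly critical, this produces a workload of order $x$.

Now suppose that no set is critical. The network then drains whichever heavy-tailed flows stay On. Before it drains, however, an existing workload can be multiplied by a bounded factor, and this can happen again whenever a long period starts or ends. Reaching level $x$ in this way takes at least of the order of $\log x$ rounds. The $n$th round needs On periods whose lengths grow geometrically in $n$, and has probability about $e^{-Cn}$. The product of these probabilities has the form $\exp(-C\log^2x)$.

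3.2. *Networks without critical sets.* The first theorem holds for every topology.

THEOREM 3.1 (Lognormal upper bound). *Suppose that no set is critical. Then there is $c>0$ such that, for large $x$,*
$$\sup_t\mathbb P\{V(t)>x\}\le\exp(-c\log^2x).$$
*Moreover, for each $\theta\in(0,1)$ there is $c>0$ such that the following holds for large $x$ and every $t$, outside an event of probability at most $\exp(-x^c)$. If $V(t)>x$, then for some $T\ge x$ the interval $[t-T,t]$ meets at least $c\log x$ periods longer than $T^\theta$.*

Our main result is that this bound is attained, at any load.

THEOREM 3.2 (Lognormal tails at arbitrarily low load). *For every $\varepsilon>0$ there are $p^*>0$ and a network, with one light-tailed flow and with heavy-tailed flows of a common peak rate, that have the following property. Let all Off periods, and the On periods of the light-tailed flow, be exponential. Let the other On periods have any regularly varying tails with $\nu_i>1$, let $p_i\le p^*$ for all $i$, and let the delays be arbitrary. Then*
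$$\sum_{i\in\mathcal I(e)\cap\mathcal I_2}r_i+\sum_{i\in\mathcal I(e)\cap\mathcal I_1}\rho_i\le\varepsilon c_e\qquad\text{for every }e,\tag{3.1}$$
*and there are $c,C>0$ such that, for large $x$,*
$$\exp(-C\log^2x)\le\mathbb P\{\mathbf V>x\}\le\exp(-c\log^2x).\tag{3.2}$$

In this network $\mathbf V$ has moments of all orders but no exponential moment. The proof gives the lower bound for $V(t)$ at all $t\ge Cx$. By the second part of Theorem 3.1, the conditional probability, given overflow, of seeing at least $c\log x$ long periods therefore tends to one.

Cycles are essential for this effect. In a feedforward network without critical sets, exponential bounds pass from link to link; see [9].

3.3. *Networks with critical sets.* Let $\mu$ be the minimum of $\mu_S$ over the critical sets, and let $\Upsilon$ be the collection of minimizers. They are found by solving one knapsack problem per link. Put
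$$P_S(x)=\prod_{i\in S}p_i\,\mathbb P\{\mathbf A_i^r>x\}.$$

For $S\in\Upsilon$ and $\omega=(s_i,z_i)_{i\in S}\in(0,\infty)^{2|S|}$, consider the following deterministic input. Flow $i\in S$ sends at rate $r_i$ during $[-s_i,-s_i+z_i]$, and otherwise every flow sends at its mean rate. Let $v_S^-(\omega)$ and $v_S^+(\omega)$ be the infimum and supremum of $V(0)$ over the zero-delay solutions that are empty at time $-\max_is_i$ and receive this input up to time $0$. Define
$$m_S(d\omega)=\prod_{i\in S}\nu_i(\nu_i-1)z_i^{-\nu_i-1}\,ds_i\,dz_i,\qquad\kappa_S^\pm=m_S\{v_S^\pm>1\}.$$

THEOREM 3.3 (Knapsack principle for networks). *Suppose that there is a critical set and that every $S\in\Upsilon$ is strictly critical. Then $0<\kappa_S^-\le\kappa_S^+<\infty$, and*
$$\sum_{S\in\Upsilon}\kappa_S^-P_S(x)\lesssim\mathbb P\{\mathbf V>x\}\lesssim\sum_{S\in\Upsilon}\kappa_S^+P_S(x).$$
*In a feedforward network $\kappa_S^-=\kappa_S^+$, so that the asymptotics are exact.*

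For a single link this recovers, under Assumption 2.1, the asymptotics of [18] in another form.

**4. Preliminary results.** This section is deterministic. For strictly positive rates, the first lemma is a special case of Bramson's theorem [8]. We also need zero rates, so the Appendix gives a proof by his entropy method.

LEMMA 4.1. *For every subcritical $\lambda$ there is $\Theta>0$ such that, if a zero-delay solution has constant input rate $\lambda$ on $[s,t]$ and $t-s\ge\Theta V(s)$, then $V(t)=0$.*

LEMMA 4.2. *Take a sequence of trajectories, times $t_n$ and scales $y_n>0$, such that the $n$th trajectory has $V(t_n)=O(y_n)$ and delays $o(y_n)$. Along a subsequence, the functions*
$$u\mapsto\frac{A_{ie}(t_n+y_nu)-A_i(t_n)}{y_n},\qquad u\mapsto\frac{D_{ie}(t_n+y_nu)-A_i(t_n)}{y_n}$$
*converge locally uniformly to a zero-delay solution on $[0,\infty)$.*

PROOF. The functions are uniformly Lipschitz and bounded at $0$, so the Arzelà–Ascoli theorem applies. Equations (2.1) and (2.3) pass to the limit by uniform convergence. If a limiting workload is positive on a compact interval, then so are the approximating workloads for large $n$. This gives (2.2). $\square$

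Say that the input is *$\sigma$-close to $\lambda$* on an interval if $|A_i(u,v)-\lambda_i(v-u)|\le\sigma$ for all $i$ and all $u\le v$ in that interval.

PROPOSITION 4.1. *Let $\mathcal M$ be a finite set of subcritical vectors. There is $C_0\ge2$, depending only on $\mathcal M$ and on the capacities, routes and peak rates, with the following property. Let $\sigma>0$, and take a trajectory with delays at most $\sigma$. Suppose that $[s,t]$ can be cut into at most $k$ intervals, on each of which the input is $\sigma$-close to a member of $\mathcal M$. Put $m=\max\{V(s),\sigma\}$. Then*
$$V(t)\le C_0^km,\tag{4.1}$$
$$V(t)\le C_0^k\sigma\qquad\text{if }t-s\ge kC_0^km.\tag{4.2}$$

PROOF. First let $k=1$. Choose $\Theta$ in Lemma 4.1 so that it serves for all $\lambda\in\mathcal M$. We claim that, for some $\delta\in(0,1]$,
$$y\ge\sigma/\delta,\quad V(u)\le y,\quad[u,u+\Theta y]\subseteq[s,t]\quad\Longrightarrow\quad V(u+\Theta y)\le y/2.$$
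Otherwise there are counterexamples with $\sigma_n/y_n\to0$ and a common $\lambda$. Lemma 4.2 then gives a zero-delay solution with input rate $\lambda$ on $[0,\Theta]$, $V(0)\le1$ and $V(\Theta)\ge1/2$. This contradicts Lemma 4.1.

Put $y_j=\max\{2^{-j}V(s),\sigma/\delta\}$, $u_0=s$ and $u_{j+1}=u_j+\Theta y_j$. By the claim, $V(u_j)\le y_j$ as long as $u_j\le t$. The workload grows at rate at most $R=\sum_ir_i+\sum_ec_e$, so $V\le(1+R\Theta)y_j$ on $[u_j,u_{j+1}]$ for these $j$. The steps with $y_j>\sigma/\delta$ take a total time of at most $2\Theta V(s)$. Both assertions follow with $C_0=\max\{2,2\Theta,(1+R\Theta)/\delta\}$.

For general $k$, iteration gives (4.1). If $t-s\ge kC_0^km$, then one of the intervals has length at least $C_0^km$. The workload is at most $C_0^{k-1}m$ at its start, and hence at most $C_0\sigma$ at its end. Applying (4.1) to the remaining intervals gives (4.2). $\square$

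The last lemma says that a single FIFO link is Lipschitz in its input.

LEMMA 4.3. *Observe two copies of a link $e$, used by $n$ flows, during $[0,t]$. Count traffic from time $0$, treating the initial content as an arrival at time $0$. If the second copy is initially empty and $|A_{ie}-\tilde A_{ie}|\le\Delta$ on $[0,t]$ for all $i$, then $|D_{ie}-\tilde D_{ie}|\le(2n+1)\Delta$ on $[0,t]$ for all $i$.*

PROOF. From $D_e(u)=\min\{c_eu,\inf_{0\le v\le u}(A_e(v)+c_e(u-v))\}$ we get $|D_e-\tilde D_e|\le n\Delta$. If $u<\tau_e(0)$, then $D_e(u)\le A_e(0)\le n\Delta$, so both $D_{ie}(u)$ and $\tilde D_{ie}(u)$ lie in $[0,2n\Delta]$.

Otherwise choose $v,\tilde v\in[0,u]$ with $\tau_e(v)=\tilde\tau_e(\tilde v)=u$. By monotonicity and (2.3),
$$|A_{ie}(v)-A_{ie}(\tilde v)|\le|A_e(v)-A_e(\tilde v)|\le|D_e(u)-\tilde D_e(u)|+n\Delta\le2n\Delta.$$
Since $D_{ie}(u)=A_{ie}(v)$ and $\tilde D_{ie}(u)=\tilde A_{ie}(\tilde v)$, the result follows. $\square$

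**5. The lognormal upper bound.** Let $\mathcal M$ consist of the subcritical vectors with $\lambda_i\in\{0,\rho_i,r_i\}$ for all $i$, and let $C_0$ be as in Proposition 4.1. Fix $\gamma\in(0,\eta/16]$. To a level $x$ we attach
$$y=x^{1-2\gamma},\qquad\sigma=x^{1-\gamma},\qquad T=x^{1+4\gamma},\qquad K=\Big\lfloor\frac{\gamma\log x}{4\log C_0}\Big\rfloor .$$
The choice of $\gamma$ ensures that, for $x\ge1$,
$$Ty^{-1-\eta}\le x^{-\eta/2}.\tag{5.1}$$

Let $W$ be an interval of length $T$. An On or Off period is *long* if it meets $W$ and is longer than $y$. Let $N(W)$ be the number of long periods, and let $S(W)$ be the set of flows in $\mathcal I_2$ that have a long On period. Call $W$ *smooth* if the following two conditions hold.

(a) No flow in $\mathcal I_1$ has a long On period.

(b) If $(u,v)\subseteq W$ meets no long period of flow $i$, then the traffic generated by flow $i$ in $(u,v)$ is within $\sigma$ of $\rho_i(v-u)$.

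LEMMA 5.1. *There is $c>0$ such that, for large $x$,*
$$\mathbb P\{W\text{ is not smooth}\}\le\exp(-x^c),\qquad\mathbb P\{N(W)>K\}\le\exp(-c\log^2x).$$

PROOF. Number the On–Off cycles $(\mathbf A_{in},\mathbf U_{in})$, $n\ge1$, of flow $i$, beginning with the first On period that starts after the left endpoint of $W$. These cycles are i.i.d., and at most two earlier periods of the flow meet $W$. Put $n_i=\lceil2T/\mathbb E(\mathbf A_i+\mathbf U_i)\rceil$. Sums of i.i.d. nonnegative variables have exponentially small lower deviations. Hence, outside an event of probability $Ce^{-cT}$, no cycle with $n>n_i$ meets $W$.

Each numbered period exceeds $y$ with probability at most $Cy^{-1-\eta}$. By independence and (5.1),
$$\mathbb P\{N(W)>K\}\le Ce^{-cT}+(Cx^{-\eta/2})^{K-2|\mathcal I|},$$
which gives the second bound.

By stationarity, the expected number of long On periods of flow $i$ is
$$\frac{p_i}{\mathbb E\mathbf A_i}\,\mathbb E\{T+\mathbf A_i;\ \mathbf A_i>y\}.\tag{5.2}$$
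Thus (a) fails with probability at most $CTe^{-cy}$.

For (b), put $\xi_n=(r_i-\rho_i)\min\{\mathbf A_{in},y\}-\rho_i\min\{\mathbf U_{in},y\}$. Without truncation these variables would have mean zero. Therefore (5.1) gives
$$|\xi_n|\le Cy,\qquad n_i|\mathbb E\xi_n|\le CTy^{-\eta}\le Cy,\qquad n_i\operatorname{Var}\xi_n\le CTy^{1-\eta}\le Cy^2 .$$
By Bernstein's inequality, all sums of consecutive $\xi_n$ with $n\le n_i$ are at most $\sigma/2$ in absolute value, outside an event of probability $CT^2e^{-c\sigma/y}$. An interval as in (b) consists of consecutive cycles that are unaffected by the truncation, and two end pieces of length at most $2y$. As $\sigma/y=x^\gamma$, the first bound follows. $\square$

LEMMA 5.2. *Let $x$ be large and $W=[t-T,t]$. If $W$ is smooth, $N(W)\le K$, $S(W)$ is not critical and $V(t-T)\le x^{1+2\gamma}$, then $V(t)\le x$.*

PROOF. The endpoints of the long periods, together with the time $0$, cut $W$ into at most $k=2K+2$ intervals. On each of them the input is $\sigma$-close to a member of $\mathcal M$. For large $x$ we have $kC_0^k\le x^\gamma$. Hence (4.2) applies and gives $V(t)\le x^\gamma\sigma=x$. $\square$

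PROOF OF THEOREM 3.1. Put $x_j=2^jx$, and let $y_j,T_j,K_j$ be the parameters attached to $x_j$. Define $t_0=t$, $t_{j+1}=t_j-T_j$ and $W_j=[t_{j+1},t_j]$.

For large $j$ we have $V(t_j)=0$. So if $V(t)>x$, there is a $j$ with $V(t_j)>x_j$ and $V(t_{j+1})\le2x_j$. By Lemma 5.2, whether or not critical sets exist,
$$\{V(t)>x\}\subseteq\bigcup_{j\ge0}\{W_j\text{ is not smooth, or }N(W_j)>K_j,\text{ or }S(W_j)\text{ is critical}\}.\tag{5.3}$$
If no set is critical, summing the bounds of Lemma 5.1 over $j$ proves the first assertion.

For the second, take $\gamma$ so small that $\theta(1+4\gamma)<1-2\gamma$. All $W_j$ are smooth outside an event of probability at most $\exp(-x^c)$. In that case $V(t)>x$ forces $N(W_j)>K_j\ge c\log x$ for some $j$. Finally, $W_j\subseteq[t-2T_j,t]$, and $y_j\ge(2T_j)^\theta$ for large $x$. $\square$

**6. A network with a lognormal tail.** Fix a rational $\varepsilon\in(0,1/10]$. We prove Theorem 3.2 with $5\varepsilon$ in place of $\varepsilon$, which suffices.

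6.1. *Heuristic arguments.* Traffic that queues behind a backlog leaves as a burst, at the rate of the link rather than at its own peak rate. At low load this burst is much smaller than the backlog, so it must be amplified before it is fed back.

We do this on two time scales. First, the burst is led through many links, each of which it almost fills. Small flows can then create short-lived queues at these links, and each such queue emits a short burst. The original burst is hardly delayed, so it can be used for this purpose very many times. Second, the short bursts block the successive links of a new flow just before that flow reaches them. The new flow is held for a long time and emerges as a new burst. Repeating the two steps produces arbitrarily long bursts.

6.2. *A feedforward amplifier.* A *design* is an initially empty feedforward network with zero delays and deterministic input, with the following properties.

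(i) Some flows are called *starters*. Their peak rates add up to $\varepsilon$, and starter $i$ enters at rate $r_i/\varepsilon$ during $[1,1+\varepsilon]$ only. (The starters will later be the output of another link.)

(ii) Every other flow sends at its peak rate during one interval in $[1,\infty)$ and is otherwise silent.

(iii) Every link has *peak load* $\sum_{i\in\mathcal I(e)}r_i/c_e\le5\varepsilon$.

A design *ends by time $u$* if it is empty and receives no input from time $u$ on. A *pulse of height $h$ on an interval $I$* is a set of flows whose peak rates add up to at most $\varepsilon h$, and whose combined rate at the ends of their routes is $h$ on $I$ and $0$ elsewhere. In the design without links, the starters form a pulse of height $1$ on $[1,1+\varepsilon]$.

Extending routes through new links does not affect what has already been built. Disjoint pulses on the same interval can be merged. A pulse can be split, by replacing each of its flows with two flows that have the same route and timing and share its rate in a fixed ratio. All rates and capacities below are rational.

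Call $[a,b]$ *covered* if the following holds for every $H$ and every sufficiently small $d>0$, depending on $H$. There is a design that ends by time $b+1$ and contains disjoint pulses of height at least $H$, one on each grid interval $[md,(m+1)d]\subseteq[a,b]$, $m\in\mathbb Z$.

Two designs can be placed side by side, with all rates and capacities halved, to form a new design. Hence the union of two covered intervals whose interiors meet is covered.

Put $q=1+\varepsilon$. A *stream* is a set of flows that are routed together and whose peak rates add up to at most $\varepsilon$.

LEMMA 6.1. *There are an integer $Q$, an interval $I\subseteq[0,1]$ of length $1/Q$, and a series of links with additional flows, called a cell, with the following property. Let a stream pass through the cell, arriving at rate at most $q$ at all times and at rate $1$ during the slot $[0,1]$. Then:*

(a) *all peak loads are at most $5\varepsilon$, and each additional flow sends at its peak rate during one interval within the slot;*

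(b) *the cell is empty outside the slot, and the stream always leaves at rate at most $q$;*

(c) *one additional flow is a pulse of height at least $1$ on $I$.*

PROOF. Choose $k$ with $\varepsilon q^k\ge1$, and then $Q$ with $w:=(2q)^k/Q\le\varepsilon/2$. Put $I_j=[w-w(2q)^{-j},w]$ for $0\le j\le k$, and $I=I_k$.

The stream visits links $1,\dots,k$, where link $j$ has capacity $q^{j+1}$, and then a final link of capacity $q$. Two flows of peak rate $\varepsilon$ accompany it through links $1,\dots,k$. The first sends during $[0,w-2^{-k}w]$, and the second during $[w-2^{-k}w,w]$. Together with the stream they form the *through traffic*. Link $j$ also carries a flow that uses no other link and sends at rate $2\varepsilon q^j$ during the first half of $I_{j-1}$. This gives (a).

We claim that the through traffic reaches link $j$ at rate at most $q^j$ at all times, and at rate $q^j$ during $I_{j-1}$. This is true for $j=1$. If it holds for $j$, then the workload of link $j$ grows at rate $\varepsilon q^j$ during the first half of $I_{j-1}$, falls at the same rate during the second half, and is otherwise zero. The traffic that arrives during the second half therefore leaves at rate $q^{j+1}$, exactly during $I_j$. This proves the claim for $j+1$.

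It also shows that the traffic leaving link $k$ during $I_k$ is the last fraction $2^{-k}$ of the through traffic that entered during $[0,w]$. The second accompanying flow is a constant share $\varepsilon/q$ of that traffic. It thus leaves at rate $\varepsilon q^k\ge1$ during $I_k$, and at no other time. This gives (c).

The final link is empty up to time $0$, and holds at most $w$ at time $w$. It then drains at rate $\varepsilon$, so it is empty from time $w+w/\varepsilon<1$ on. This gives (b). $\square$

The next lemma turns one pulse into arbitrarily many short ones.

LEMMA 6.2. *Let $s<a<b<s+\Lambda$ with $\Lambda\le1/2$. If some design ends by time $b+1$ and contains a pulse on $[s,s+\Lambda]$, then $[a,b]$ is covered.*

PROOF. We treat a pulse of height $1$. For another height, multiply all new rates and capacities by that height. Rescale the cell in time, so that its slot has length $\Delta=Qd$ and its pulse has length $d$. Put
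$$\zeta=\min\{a-s,\ s+\Lambda-b\},\qquad n=Q\lfloor\zeta/(2Q\Delta)\rfloor,$$
so that $2n\Delta\le\zeta$. We send the given pulse, as a stream, through $n$ layers. It will enter layer $j$ at rate at most $1$ at all times, and at rate $1$ during
$$J_j=[s+2(j-1)\Delta,\ s+\Lambda-2(j-1)\Delta].$$

To build layer $j$, divide time into slots of length $\Delta$. Position them so that the pulse intervals of their cells are the grid intervals $[md,(m+1)d]$ with $m\equiv j\pmod Q$. Let $[u,v]$ be the union of the slots contained in $J_j$. The layer consists of one cell for each of these slots, placed in series, followed by a link of capacity $1$. A cell changes the stream only within its own slot and keeps its rate at most $q$. Hence Lemma 6.1 applies to every cell.

Let $L(t)$ be the amount of stream traffic inside the cells of the layer. The cells behave identically within their slots. So $L$ has period $\Delta$ on $[u,v]$, vanishes outside $(u,v)$, and is at most $\Delta$. The last link is empty at time $u$. For $u\le t\le v$ its input during $[u,t]$ is $t-u-L(t)$, so its unused capacity during $[u,t]$ is $\max_{[u,t]}L$. This maximum is constant for $t\ge u+\Delta$. The stream therefore leaves the layer at rate $1$ during $[u+\Delta,v]\supseteq J_{j+1}$, as required.

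The last link of a layer never holds more than $\max L\le\Delta$. Each layer thus postpones the end of the stream by at most $\Delta$. Since $s+\Lambda+n\Delta\le b+1$, the new design ends by time $b+1$.

Every slot of layer $j$ that meets $[a,b]$ lies in $J_j$. So each grid interval in $[a,b]$ carries $n/Q$ pulses of height at least $1$, and $n/Q\to\infty$ as $d\downarrow0$. $\square$

In the other direction, many short pulses produce a long one.

LEMMA 6.3. *Let $[a,b]$ be covered, $a<u\le b$ and $0<\Lambda<\varepsilon(u-a)$. Then there is a design, ending by time $\max\{b+1,u+\Lambda\}$, in which a nonstarter flow of peak rate $2\varepsilon$ is a pulse of height $2$ on $[u,u+\Lambda]$.*

PROOF. Take $d=u/(n+1)$, and let $m_0$ be the least integer with $(m_0-1)d\ge a$. For large $n$ we have $m_0d\le u-\Lambda/\varepsilon$. After splitting, there are also disjoint pulses of height exactly $4$ on $[(m-1)d,md]$ for $m_0\le m\le n$. Send the $m$th pulse through a new link $g_m$ of capacity $2$, which serves it during $[(m-1)d,(m+1)d]$.

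Add a flow with route $g_{m_0},\dots,g_n$ that sends at rate $2\varepsilon$ during $[u-\Lambda/\varepsilon,u]$. Let $B(t)$ be its cumulative input. The new links have peak load at most $3\varepsilon$.

We claim that the cumulative arrivals of this flow at $g_m$ are $\min\{B(t),2(t-md)^+\}$. This is clear for $m=m_0$. If it holds for $m$, then the flow arrives at rate at most $2$ and queues behind the whole $m$th pulse. Its departures are therefore $\min\{B(t),2(t-(m+1)d)^+\}$, which proves the claim. In particular, its departures from $g_n$ are $\min\{2\Lambda,2(t-u)^+\}$. $\square$

PROPOSITION 6.1. *For some $b>2$ there is a design, ending by time $b+4$, in which a nonstarter flow of peak rate $2\varepsilon$ is a pulse of height $2$ on $[b,b+4]$.*

PROOF. Put $a=1+\varepsilon/4$. Lemma 6.2, applied to the starters, shows that $[a,1+3\varepsilon/4]$ is covered.

Suppose that $[a,b]$ is covered for some $b\ge1+3\varepsilon/4$. Lemma 6.3, with $u=b-\varepsilon^2/16$ and $\Lambda=\varepsilon^2/4$, gives a pulse on $[b-\varepsilon^2/16,\,b+3\varepsilon^2/16]$ in a design that ends by time $b+1$. By Lemma 6.2, $[b-\varepsilon^2/32,\,b+\varepsilon^2/8]$ is covered. Hence so is $[a,b+\varepsilon^2/8]$.

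After finitely many steps we have $\varepsilon(b-a)>4$. Now apply Lemma 6.3 with $u=b$ and $\Lambda=4$. $\square$

6.3. *Closing the loop.* Take the design of Proposition 6.1. Call its links the *interior*, and call the flow singled out there the *return flow*. Add a link $0$ of capacity $1$ at the beginning of every starter route and at the end of the return route. Add a light-tailed flow of peak rate $2$ that uses only link $0$. All other flows are heavy-tailed. Their peak rates are rational, so we may split them into flows of a common peak rate. This is the network of Theorem 3.2.

Consider the following schedule, with cumulative inputs $a_i(t)$. The starters send at their peak rates during $[0,1]$, the other heavy-tailed flows send as in the design, and the light-tailed flow is silent. The *reference trajectory* has this input and zero delays. It starts with an empty interior and one unit of light-tailed traffic at link $0$.

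In the reference trajectory, starter $i$ leaves link $0$ at rate $r_i/\varepsilon$ during $[1,1+\varepsilon]$, so the interior behaves as in the design. Put $F=b+5$. Then $V_0$ vanishes on $[1+\varepsilon,b]$, equals $4$ at time $F-1$, and equals $3$ at time $F$. During $[F-1,F]$ the interior is empty and there is no input.

The schedule thus triples the workload. We must show that errors do not accumulate when it is repeated. Define the *residue* as the starter traffic at link $0$, plus all traffic in the interior or propagating between links. Given $\delta>0$, call the network *$T$-charged* if $V_0=T$ and the residue is at most $\delta T$. Put $\delta'=\delta/(2|\mathcal I|)$.

LEMMA 6.4. *There are $\delta,\beta>0$, depending only on the capacities, routes and peak rates, with the following property. Suppose that the network is $T$-charged at time $0$, that all delays are at most $\delta'T$, and that*
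$$|A_i(0,t)-Ta_i(t/T)|\le\delta'T\qquad\text{for all }i\text{ and }0\le t\le FT.\tag{6.1}$$
*Then the network is $T'$-charged at time $FT$ for some $T'\in[2T,4T]$, and $V\ge\beta T$ on $[0,FT]$.*

PROOF. By scaling we may take $T=1$. The constants in $O(\cdot)$ depend only on the capacities, routes and peak rates. Departures are counted from time $0$.

During $[0,1]$, link $0$ is busy and receives only $O(\delta)$ nonstarter traffic. Hence $\tau_0(t)=1+\varepsilon t+O(\delta)$ for $0\le t\le1$. By (2.3) and the Lipschitz property of $D_{i0}$, every starter satisfies
$$D_{i0}(1+\varepsilon t)=r_it+O(\delta),\qquad0\le t\le1.$$
Also $0\le D_{i0}\le r_i+O(\delta)$ on $[0,F]$, by (6.1). As $D_{i0}$ is monotone, it stays within $O(\delta)$ of the reference trajectory on all of $[0,F]$.

The interior is feedforward. Applying Lemma 4.3 to one link after another shows that all its arrivals and departures are within $O(\delta)$ of the reference trajectory on $[0,F]$. The same then holds for the arrivals at link $0$, and hence for $V_0$. Thus $T':=V_0(F)=3+O(\delta)$, which lies in $[2,4]$ for small $\delta$.

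Next we bound the residue. Since $V_0(2)=O(\delta)$, all starter traffic sent before time $2$ has left link $0$ by time $3\le F-1$. During $[F-1,F]$, all interior workloads and all delays are $O(\delta)$. So, for small $\delta$, any traffic that is in the interior or propagating at time $F-1$ has left the network or reached link $0$ by time $F$.

The residue at time $F$ therefore consists of starter traffic sent after time $2$ and other traffic sent after time $F-1$. The schedule contains no such traffic. By (6.1), each flow contributes at most $2\delta'$, and the residue is at most $\delta\le\delta T'$.

Finally, let $\mathcal M$ consist of the rate vectors used by the schedule. They are subcritical, because $5\varepsilon<1$. For $0\le t\le F$, (4.1) with $k=2|\mathcal I|+1$ gives
$$2\le V(F)\le C_0^k\max\{V(t),2\delta'\}.$$
If $\delta<C_0^{-k}$, this implies $V(t)\ge\beta:=C_0^{-k}$. $\square$

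6.4. *Proof of Theorem 3.2.* Fix $\delta$ and $\beta$ as in Lemma 6.4. Choose $p^*\le\varepsilon/2$ so small that $p^*r_iF\le\delta'/8$ for all $i$. Then (3.1) holds with $5\varepsilon$ in place of $\varepsilon$. In particular no set is critical, and Theorem 3.1 gives the upper bound in (3.2). The lower bound takes three steps.

(One round.) Suppose that all flows are Off at time $0$. Let $E_T$ be the event that (6.1) holds and all flows are Off at time $FT$. We claim that, for some $T_1\ge2$,
$$\mathbb P\{E_T\}\ge T^{-C}\qquad\text{for all }T\ge T_1.\tag{6.2}$$

Call a flow *quiet* on an interval if it sends at most $\delta'T/4$ there and is Off at the right endpoint. Suppose that it is Off at the left endpoint, and that the length of the interval lies in $[cT,FT]$. Then the probability that it is quiet tends uniformly to $1-p_i$. This follows from the law of large numbers and the key renewal theorem, since $\rho_iF\le\delta'/8$.

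We ask the light-tailed flow to be quiet on $[0,FT]$. Let $[u,v]\subseteq[0,F-1]$ be the scheduled interval of a heavy-tailed flow $i$, and put $\delta_i=\min\{1/2,\delta'/(8r_i)\}$. We ask that this flow

(i) is quiet on $[0,uT]$, which is automatic if $u=0$;

(ii) starts its next On period within one unit of time, and that this period has length in $[(v-u)T,(v-u+\delta_i)T]$;

(iii) is quiet from the end of that period until time $FT$.

For large $T$ these requirements imply $E_T$. By regular variation, (ii) has conditional probability at least $c\,\mathbb P\{\mathbf A_i>T\}$. The Off periods are memoryless and the flows are independent, so $\mathbb P\{E_T\}\ge c\prod_{i\in\mathcal I_2}\mathbb P\{\mathbf A_i>T\}$. This proves (6.2). Enlarge $T_1$ so that all delays are at most $\delta'T_1$.

(Getting started.) By Theorem 3.1 there is $x_0$ such that, for every $s\ge0$,
$$\mathbb P\{V(s)\le x_0\text{ and all flows are Off at time }s\}\ge\tfrac12\prod_i(1-p_i).$$
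From such a state, the network empties within a bounded time if it receives no input. With conditional probability bounded away from zero, all flows stay Off for that time. With a further fixed positive probability, the light-tailed flow then starts, within one unit of time, an On period with length in $[T_1,2T_1]$, while the other flows stay Off.

This period ends at a stopping time no later than $s+C$. At that time all flows are Off, and the network is $T$-charged for some $T\in[T_1,2T_1]$.

(Iteration.) Put $M=4F/\beta$, let $t\ge Mx$, and get started at time $s=t-Mx$. Run successive rounds until time $t$ has been passed. In each round we require the event $E_T$, shifted to the start of the round, where $T$ is the current value of $V_0$.

By Lemma 6.4, the level $T$ is multiplied by a factor in $[2,4]$ in each round. Let $T^*$ be the level of the round in progress at time $t$. All rounds together last at most $2FT^*$, and the previous round ended by time $t$. Hence, for large $x$,
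$$\frac{Mx-C}{2F}\le T^*\le4Mx .$$
It follows that $V(t)\ge\beta T^*>x$. There are at most $\log_2(4Mx)$ rounds. Each starts at a stopping time at which all flows are Off, so that the future input is independent of the past. By (6.2),
$$\mathbb P\{V(t)>x\}\ge c\,(4Mx)^{-C\log_2(4Mx)}\qquad\text{for all }t\ge Mx.$$
Together with (2.4), this proves (3.2). $\square$

**7. Tail asymptotics in the presence of critical sets.** We now assume the hypotheses of Theorem 3.3 and return to the notation of Section 5. Put $P(x)=\sum_{S\in\Upsilon}P_S(x)$. This function is regularly varying of index $-\mu<0$.

7.1. *The most likely scenario.* As in the single queue [18], exactly one long On period per flow of a set in $\Upsilon$ matters. For $t\ge T$ and $W=[t-T,t]$, let $G$ be the event that

(i) $W$ is smooth and $N(W)\le K$;

(ii) $V(t-T)\le x^{1+2\gamma}$;

(iii) either $S(W)$ is not critical, or $S(W)\in\Upsilon$ and $N(W)=|S(W)|$.

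LEMMA 7.1. *If $\gamma$ is small enough, then $\mathbb P\{G^c\}=o(P(x))$, uniformly in $t$.*

PROOF. In the exponents below, $C$ does not depend on $\gamma$. Lemma 5.1 deals with (i).

By (5.2), a flow $i\in\mathcal I_2$ has a long On period with probability at most $x^{1-\nu_i+C\gamma}$. Hence
$$\mathbb P\{S(W)=S\}\le x^{-\mu_S+C\gamma}.\tag{7.1}$$
Insert this in (5.3). As $\gamma$ may be taken arbitrarily small there, we obtain $\sup_t\mathbb P\{V(t)>x\}\le x^{-\mu+o(1)}$. Applied at level $x^{1+2\gamma}$, this deals with (ii).

For (iii), the critical sets outside $\Upsilon$ are negligible by (7.1). It remains to exclude an extra long period when $S(W)\in\Upsilon$. By (5.1), (5.2) and the analogue of (5.2) for Off periods, any given flow has a long period with probability $O(x^{-\eta/2})$.

After the first long period of flow $i$ ends, its subsequent periods are independent of the past, and the expected number of them that start in $W$ is $O(T)$. By Wald's identity, the conditional probability of another long period is $O(x^{-\eta/2})$. For $i\in\mathcal I_2$, that of another long On period is at most $x^{1-\nu_i+C\gamma}$. So such a flow has both a long On period and a second long period with probability at most $x^{1-\nu_i-\eta/2+C\gamma}$.

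By independence of the flows, $\mathbb P\{S(W)=S,\ N(W)>|S|\}\le x^{-\mu-\eta/2+C\gamma}$ for $S\in\Upsilon$. This is $o(P(x))$ for small $\gamma$. $\square$

Fix such a $\gamma$. The next lemma shows that none of the long On periods can be too short or lie too far in the past.

LEMMA 7.2. *Let $S\in\Upsilon$. There is a constant $C_2$ with the following property, for any $T,\sigma>0$. Take a trajectory with delays at most $\sigma$, and intervals $J_i=[t-s_i,t-s_i+z_i]$, $i\in S$, that meet $[t-T,t]$. Suppose that, within $[t-T,t]$, flow $i\in S$ sends at rate $r_i$ during $J_i$. Suppose also that $|A_i(u,v)-\rho_i(v-u)|\le\sigma$ for every flow $i$ and every $(u,v)\subseteq[t-T,t]$, disjoint from $J_i$ if $i\in S$. If*
$$T\ge C_2\max\{V(t-T),\sigma\}\qquad\text{and}\qquad V(t)>C_2\sigma,$$
*then $z_i\ge V(t)/C_2$ and $s_i\le C_2z_i$ for all $i\in S$.*

PROOF. Put $k=2|S|+1$, $C_1=kC_0^k$, $r=\max\{1,\max_jr_j\}$ and $C_2=2C_1^2r+1$. Fix $i\in S$, and let $\sigma_i=\max\{\sigma,rz_i\}$. The set $S\setminus\{i\}$ is not critical. So, if we assign the rate $\rho_i$ to flow $i$ throughout, then $[t-T,t]$ splits into at most $k$ intervals on which the input is $\sigma_i$-close to members of $\mathcal M$.

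Suppose first that $rz_i\ge T/(2C_1^2)$. Then $s_i\le T+z_i\le C_2z_i$. Moreover $\max\{V(t-T),\sigma\}\le rz_i$, so (4.1) gives $V(t)\le C_1rz_i$.

Otherwise $\max\{V(t-T),\sigma_i\}\le T/(2C_1^2)$, and (4.2) gives $V\le C_1\sigma_i$ on $[t-T/2,t]$. Since $V(t)>C_1\sigma$, we have $\sigma_i=rz_i$, and again $V(t)\le C_1rz_i$. Put $w=t-C_1^2\sigma_i\ge t-T/2$. If $J_i$ ended before $w$, then (4.2) would apply on $[w,t]$ with error $\sigma$, giving $V(t)\le C_1\sigma$. This is false, so $s_i-z_i\le C_1^2rz_i$. $\square$

7.2. *Proof of Theorem 3.3.* (The constants.) The zero-delay solutions in the definition of $v_S^\pm$ exist: let positive delays tend to zero and use Lemma 4.2. Each of them extends backward in time as an empty network with input $(\rho_i)$. Conversely, by Lemma 4.1, an empty network stays empty under this input. So the starting time $-\max_is_i$ may be replaced by any earlier time.

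Lemma 4.2 now shows that $v_S^+$ is upper semicontinuous and $v_S^-$ is lower semicontinuous. By scaling, both are homogeneous of degree one. Lemma 7.2, with $T$ large and $\sigma$ small, gives
$$\{v_S^+\ge1\}\subseteq\Omega_S:=\{\omega:\ z_i\ge1/C_2\text{ and }s_i\le C_2z_i\text{ for all }i\in S\}.$$
As $\nu_i>1$, we have $m_S(\Omega_S)<\infty$, and hence $\kappa_S^+<\infty$. By homogeneity, $m_S\{v_S^+\ge u\}=u^{-\mu}m_S\{v_S^+\ge1\}$. Therefore $m_S\{v_S^+\ge1\}=\kappa_S^+$.

Let $S$ be strictly critical at link $e$, with excess rate $d>0$. If all flows in $S$ send at their peak rates during $[-2/d,0]$, then at time $0$ at least two units of traffic have yet to pass link $e$. Thus $v_S^-\ge2$ on a set of positive measure, and $\kappa_S^->0$.

In a feedforward network the zero-delay solution is determined link by link, so $v_S^-=v_S^+$.

(Approximation.) An On period $[t-s_ix,\ t-s_ix+z_ix]$ of flow $i$ has *coordinates* $(s_i,z_i)$. Let $m_S^x(B)$ be the expected number of tuples of On periods, one for each $i\in S$, with coordinates in $B$. By stationarity and independence,
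$$m_S^x(d\omega)=\prod_{i\in S}\frac{p_ix}{\mathbb E\mathbf A_i}\,ds_i\,\mathbb P\{\mathbf A_i/x\in dz_i\}.$$
By Karamata's theorem, $m_S^x(B)/P_S(x)\to m_S(B)$ if $B=\Omega_S$ or if $B$ is a finite union of compact boxes.

On the event $G_S=G\cap\{S(W)=S\}$, let $\omega$ denote the coordinates of the long periods. Take any sequence of sample paths in $G_S$ with $x\to\infty$ and $\omega\to\omega^*\in(0,\infty)^{2|S|}$. Fix $M>\max_is_i^*$. Eventually the input is $\sigma$-close to $(\rho_i)$ on $[t-T,t-Mx]$, so (4.2) gives $V(t-Mx)\le C_0\sigma=o(x)$. By Lemma 4.2,
$$\text{every limit point of }V(t)/x\text{ lies in }[v_S^-(\omega^*),v_S^+(\omega^*)].\tag{7.2}$$

(Lower bound.) Let $B_S$ be a finite union of compact boxes in the open set $\{v_S^->1\}$. By (7.2), for large $x$ the event $G_S\cap\{\omega\in B_S\}$ implies $V(t)>x$.

The number of tuples with coordinates in $B_S$ is bounded by a constant. For large $x$ their periods are long, so on $G$ this number is the indicator of $G_S\cap\{\omega\in B_S\}$. The events $G_S$ are disjoint, and Lemma 7.1 gives
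$$\mathbb P\{V(t)>x\}\ge\sum_{S\in\Upsilon}m_S^x(B_S)-o(P(x)).$$
Let $x\to\infty$, and then let $m_S(B_S)\uparrow\kappa_S^-$.

(Upper bound.) On $G$, Lemmas 5.2 and 7.2 show that $V(t)>x$ implies $S(W)=S$ for some $S\in\Upsilon$, with $\omega\in\Omega_S$. Let $B_S$ be a finite union of compact boxes in the open set $\operatorname{int}(\Omega_S)\cap\{v_S^+<1\}$. By (7.2), for large $x$ we must also have $\omega\notin B_S$. Hence
$$\mathbb P\{V(t)>x\}\le\sum_{S\in\Upsilon}\big(m_S^x(\Omega_S)-m_S^x(B_S)\big)+o(P(x)).$$
Let $x\to\infty$, and then let $m_S(\Omega_S)-m_S(B_S)\downarrow m_S\{v_S^+\ge1\}=\kappa_S^+$.

Both bounds are uniform in $t\ge T$. The theorem follows from (2.4) and the regular variation of $P_S$. $\square$

**8. Concluding remarks.** For the total workload of a FIFO network, the knapsack half of the single-queue dichotomy survives in every topology. The other half does not. Provisioning for peak rates guarantees a lognormal tail bound, and no fixed amount of overprovisioning guarantees more.

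Several questions remain open. The network of Section 6 is very large, and we do not know how small an example can be, or how to recognize the networks that have a lognormal tail. We have determined the order of $\log\mathbb P\{\mathbf V>x\}$ in this regime, but not its constant. We expect the constant to be governed by the best amplification per unit of cost $\sum(\nu_i-1)$, an analogue of the joint spectral radius. Finally, we do not know whether $\kappa_S^-=\kappa_S^+$ in networks with cycles.

## APPENDIX

**Proof of Lemma 4.1.** We follow the entropy argument of Bramson [8]. Take $s=0$, discard unused links, and put $\lambda(e)=\sum_{i\in\mathcal I(e)}\lambda_i$. Suppose first that all $\lambda_i>0$. With $f_i(z)=z\log(z/\lambda_i)$, define
$$H(u)=\sum_e\sum_{i\in\mathcal I(e)}\int_u^{\tau_e(u)}f_i(D_{ie}'(v))\,dv .$$
On $(u,\tau_e(u))$ we have $\sum_iD_{ie}'=c_e$. By the log-sum inequality and the bound $D_{ie}'\le c_e$,
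$$aV\le H\le bV,\qquad a=\min_e\log\frac{c_e}{\lambda(e)}>0,\qquad b=\log\frac{\max_ec_e}{\min_i\lambda_i}.$$

The function $\tau_e$ is nondecreasing and Lipschitz. By (2.3), $A_{ie}'=(D_{ie}'\circ\tau_e)\tau_e'$ almost everywhere. Thus, with the convention $0\log0=0$,
$$H'=\sum_e\sum_{i\in\mathcal I(e)}\big[f_i(A_{ie}')-f_i(D_{ie}')\big]-\sum_eA_e'\log\tau_e'.$$
Let $o_i$ be the rate at which flow $i$ leaves the network. On $[0,t]$ the double sum telescopes along the routes to
$$-\sum_if_i(o_i)\le\sum_i(\lambda_i-o_i)=V'.$$

Put $\phi(z)=z\log z-z+1\ge0$. We have $A_e'=c_e\tau_e'$ where $V_e>0$, and $\tau_e'=1$ almost everywhere on $\{V_e=0\}$. In both cases $A_e'\log\tau_e'=c_e\phi(\tau_e')+V_e'$. Therefore
$$H'\le-\sum_ec_e\phi(\tau_e')\le0\qquad\text{almost everywhere on }[0,t].$$
In particular, an empty network stays empty.

Let $v=V(0)>0$ and $g=\min_e(c_e-\lambda(e))$, and suppose that $t\ge v/g$. Choose a link with $V_e(0)\ge v/|\mathcal E|$. At most $v+\lambda(e)u$ units of traffic are available to this link by time $u$, so it first empties at some time $u\le v/g$. By Jensen's inequality and the bound $\phi(1-z)\ge z^2/2$ for $z\in[0,1]$,
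$$H(0)-H(u)\ge c_eu\,\phi\Big(1-\frac{V_e(0)}{c_eu}\Big)\ge\frac{V_e(0)^2}{2c_eu}\ge\theta H(0),$$
where $\theta\in(0,1)$ depends only on $\lambda$ and the network. So $H$ is multiplied by at most $1-\theta$ within a time $H(0)/(ag)$. Iterating, we find that $H$ vanishes by time $H(0)/(ag\theta)\le bV(0)/(ag\theta)$.

Finally, suppose that some $\lambda_i$ vanish. For $u\le t$,
$$\tau_e(u)\le u+\frac{V(0)+u\sum_i\lambda_i}{\min_fc_f}.$$
Iterating this bound along the routes shows that all traffic of the flows with $\lambda_i=0$ has left by a time $CV(0)$. At that time $V$ is at most a constant multiple of $V(0)$. From then on, the preceding argument applies to the remaining flows. $\square$
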